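\documentclass[a4paper,aps,prl,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\textbf{The least entanglement of lattice Fermions in a magnetic field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the least entanglement entropy of free lattice
Fermions in a uniform magnetic field. We consider all pure, number conserving
Gaussian states that are invariant under magnetic translations, with flux
$\alpha$ per plaquette and density $\rho$. We prove that the entropy of an
$L\times L$ square is at least a universal constant times $L\,\Phi(L)$, where
$\Phi$ is an explicit sum over the continued fraction of $\alpha$. For
irrational $\alpha$ we construct states which attain this bound up to a
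constant factor and an area term, so an area law is possible if and only if
$\Phi$ is bounded. Zero flux gives the known logarithmic violation. At every
irrational flux the area law fails for all rational and almost all densities,
in particular in the half-filled Azbel-Hofstadter model, and for almost every
flux the entropy is then at least of order $L\log L$. The criterion for an area
law is the same in all higher dimensions if the flux threads a single family of
lattice planes.
\end{abstract}

\maketitle

The entanglement between a region and its surroundings is one of the basic ways
of telling quantum phases apart. In insulators its entropy usually grows like
the surface of the region. This area law underlies the description of ground
states by tensor networks \cite{review}, and it is therefore useful to know when
symmetry and particle density alone rule it out.

For translation invariant free Fermions the answer is known. Wolf \cite{Wolf}
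proved that a finite non-zero Fermi surface gives a cube of edge length $L$ an
entropy between $c_-L^{d-1}\log L$ and $c_+L^{d-1}(\log L)^2$. Gioev and Klich
\cite{GK} found the logarithm independently and predicted its coefficient. Their
formula was proved for the continuum Fermi gas in \cite{LSS}, and rough regions
have been treated recently \cite{KL}. Farkas and Zimbor\'as \cite{FZ} extended
the lower bound to every measurable Fermi sea that is neither empty nor full.

All these results rest on a Fermi sea in momentum space, which does not exist in
a magnetic field with irrational flux $\alpha$ per plaquette. Wolf singled out
the Azbel-Hofstadter model \cite{Hof} as a case outside the reach of his
argument. The rigorous results which do apply without periodicity go mainly in
the other direction, and establish an area law in a spectral gap or under
localization \cite{EPS,PS,Landau}. A gap requires the density to lie in
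$\Z+\alpha\Z$ \cite{PV,Rieffel,filling}. This gap labelling theorem concerns
norm-continuous projections, however, and gives no information on the entropy at
other densities. For the related critical Harper chain a logarithmic growth has
been observed numerically \cite{numerics}.

In this paper we find the order of the least possible entropy for every
irrational flux and every density. Let $p_k/q_k$, $k\geq0$, be the convergents of
the continued fraction of $\alpha$. If $\alpha$ is rational we put
$q_{k+1}=\infty$ after the last one. For a density $\rho$ define
\be\label{Phi}
\Phi(L)=\sum_{k:\;q_k\leq L}\sqrt{x_k}\,
\ln\Big(1+\sqrt{x_k}\,\frac{\Lambda_k}{q_k}\Big),\qquad
x_k={\rm dist}(q_k\rho,\Z),\qquad
\Lambda_k=\min\{L,\sqrt{q_kq_{k+1}}\}.
\ee
By a \emph{state} we mean a pure, number conserving Gaussian state on $\Z^2$
which is invariant under magnetic translations, and $S(L)$ is the entropy of an
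$L\times L$ square. We prove that \emph{for every real $\alpha$, every state of
density $\rho$ and every $L$,}
\be\label{lower}
S(L)\;\geq\;\frac{1}{1200}\,L\,\Phi(L).
\ee
Conversely, \emph{for every irrational $\alpha$ and every $0<\rho<1$ there is a
state of density $\rho$ such that for all $L$}
\be\label{upper}
S(L)\;\leq\;C\,L\,\Phi(L)+C'L .
\ee
Throughout, $C$ denotes absolute constants and $C'$ constants depending only on
$\alpha$ and $\rho$. Hence, at irrational flux, \emph{a state of density $\rho$
obeying the area law $S(L)=O(L)$ exists if and only if}
\be\label{criterion}
\sum_k\varphi_k<\infty,\qquad
\varphi_k=\sqrt{x_k}\,\ln\Big(1+\sqrt{x_k\,q_{k+1}/q_k}\Big).
\ee
No assumption on the Hamiltonian, its spectrum or the decay of correlations
enters the lower bound. We first prove (\ref{lower}), then (\ref{upper}), and
finally turn to their consequences and to higher dimensions.

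Let us fix the setting. In a uniform field the hopping matrix of a Hamiltonian
$\sum T_{y,y'}c_y^\dagger c_{y'}$ carries Peierls phases. We call a bounded
operator $X$ on $\ell^2(\Z^2)$ \emph{covariant} if
\be\label{cov}
X_{y,y'}=X(y-y')\,e^{i\pi\alpha(y_1+y_1')(y_2-y_2')} .
\ee
These are the operators which commute with the magnetic translations. They form
the von Neumann algebra generated by $(U\psi)(y)=\psi(y-e_1)$ and
$(V\psi)(y)=e^{2\pi i\alpha y_1}\psi(y-e_2)$. We have $VU=e^{2\pi i\alpha}UV$ and
$X=\sum_rX(r)e^{-i\pi\alpha r_1r_2}V^{r_2}U^{r_1}$. The diagonal of $X$ is
constant, and $\tau(X)=X(0)$ is the trace per site. The Azbel-Hofstadter model is
$T=U+U^\dagger+V+V^\dagger$.

A state is given by a covariant projection $P$, for instance the spectral
projection of $T$ below a chemical potential. Its density is
$\rho=\tau(P)=\sum_r|P(r)|^2$. If $\chi$ projects onto the square, then
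\be
S(L)=\tr h(\chi P\chi),\qquad
h(\lambda)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda).
\ee

As in \cite{Wolf,FHM}, the lower bound starts from
$h(\lambda)\geq4\ln2\;\lambda(1-\lambda)$. At least $L\min\{L,|r|/\sqrt2\}$ sites
of the square leave it under a shift by $r$. Moreover,
$\int_0^L\min\{1,|r|^2/\ell^2\}\,d\ell\leq\min\{L,2|r|\}$. Therefore
\be\label{SXi}
S(L)\geq4\ln2\;\|\chi P(1-\chi)\|_2^2\geq\sqrt2\ln2\;L\int_0^L\Xi(\ell)\,d\ell,
\qquad \Xi(\ell)=\sum_r|P(r)|^2\min\Big\{1,\frac{|r|^2}{\ell^2}\Big\}.
\ee
The function $\Xi$ takes the place of the volume uncovered by a shift of the
Fermi sea in \cite{Wolf}. The central step is the following inequality. \emph{If
$p$ and $q\geq1$ are coprime and $x={\rm dist}(q\rho,\Z)$, then}
\be\label{key}
\Xi(\ell)\;\geq\;\frac{x}{129\,(q+\ell\sqrt x)}
\qquad\text{whenever}\quad \ell^2\,|\alpha-p/q|\leq1 .
\ee

To prove it we change the flux from $\alpha$ to $p/q$ by a map which preserves
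positivity and density. Related devices are used for the continuity of magnetic
spectra \cite{Bell}. Let $\beta=p/q-\alpha$ and
$g(r)=e^{-\pi|r|^2/2\ell^2}$. The kernel
\be
\Gamma_{y,y'}=g(y-y')\,e^{i\pi\beta(y_1+y_1')(y_2-y_2')}
\ee
has unit diagonal and is positive semidefinite. Indeed, for $\ell^{-2}=|\beta|$
it is the Gram matrix of the functions
$(2|\beta|)^{1/4}e^{-\pi|\beta|(s-y_1)^2+2\pi i\beta sy_2}$ in $L^2(ds)$. For
smaller $\ell$, or for $\beta=0$, there is a further real Gaussian factor, which
is positive semidefinite as well. By Schur's theorem the entrywise product $u$ of
$P$ and $\Gamma$ satisfies $0\leq u\leq1$. It is covariant for the flux $p/q$,
with absolutely summable coefficients $g(r)P(r)$.

At rational flux the magnetic Bloch decomposition is available. It replaces $U$
and $V$ by $e^{2\pi i\kappa_1}$ and $e^{2\pi i\kappa_2}$ times the $q\times q$
shift and clock matrices, and turns $u$ into a smooth family of matrices
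\be
0\leq u(\kappa)=\sum_rg(r)P(r)\,e^{2\pi i\kappa\cdot r}\,w_r\leq1 .
\ee
The $w_r$ are unitary, $w_0=1$, and $\tr w_r=0$ unless $r\in q\Z^2$. Thus
$\nu(\kappa)=\tr u(\kappa)$ has period $1/q$ in both variables. Writing
$\av{\cdot}$ for the average over $\kappa\in[0,1]^2$, we have $\av\nu=q\rho$. Put
$Y=43\,\Xi(\ell)$. For $|t|\leq\sqrt2/\ell$, Parseval's identity gives
\be\label{pars}
\big\langle\tr u(\kappa)[1-u(\kappa+t)]\big\rangle
=q\sum_r|P(r)|^2\big[1-g(r)^2\cos(2\pi t\cdot r)\big]\leq qY,
\ee
because the bracket is at most $\min\{2,(\pi+4\pi^2)|r|^2/\ell^2\}$. We also have
$\nu(\kappa)-\nu(\kappa')\leq\tr u(\kappa)[1-u(\kappa')]$. Using this in both
orders, (\ref{pars}) implies $\av{|\nu(\kappa+t)-\nu(\kappa)|}\leq2qY$.

Let $\bar u(\kappa)$ be the mean of $u(\kappa+t)$ over $t\in[0,1/\ell]^2$, and let
$\bar\nu=\tr\bar u$. A derivative of $\bar\nu$ is a mean of difference quotients
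of $\nu$ with step $1/\ell$. Hence
\be\label{bar}
\av{\bar\nu}=q\rho,\qquad \av{\tr\bar u(1-\bar u)}\leq qY,\qquad
\av{|\partial_j\bar\nu|}\leq2\ell qY .
\ee
The second relation says that $\bar u$ is nearly a projection, and the third that
its rank is nearly constant. We now show that this forces $q\rho$ to be nearly an
integer.

The variance of $\bar\nu$ is controlled by an isoperimetric argument of
Loomis-Whitney type \cite{LW}. Let $A(\kappa_2)$ be the oscillation of $\bar\nu$
in $\kappa_1$ at fixed $\kappa_2$, and $B(\kappa_1)$ its oscillation in
$\kappa_2$. An oscillation is at most half the total variation over one period,
and the period is $1/q$. So $\av A,\av B\leq\ell Y$. Let $\nu_1(\kappa_1)$ and
$\nu_2(\kappa_2)$ be the averages of $\bar\nu$ over the other variable. They
oscillate by at most $\av A$ and $\av B$, and $|\bar\nu-\nu_1|\leq B$,
$|\bar\nu-\nu_2|\leq A$. Consequently
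\be\label{var}
{\rm Var}\,\bar\nu={\rm Var}\,\nu_1+{\rm Var}\,\nu_2
+\av{(\bar\nu-\nu_1)(\bar\nu-\nu_2)}
\leq\tfrac14\av A^2+\tfrac14\av B^2+\av A\av B\leq\tfrac32(\ell Y)^2 .
\ee
Now draw $\kappa$ uniformly, occupy the eigenmodes of $\bar u(\kappa)$
independently with probabilities equal to the eigenvalues, and count the occupied
modes. The result is an integer with mean $q\rho$ and variance
${\rm Var}\,\bar\nu+\av{\tr\bar u(1-\bar u)}$. Any integer random variable with
this mean has variance at least $x(1-x)\geq x/2$ \cite{Yamada}. We obtain
\be
x/2\;\leq\;qY+\tfrac32(\ell Y)^2 .
\ee
If $Y<x/[3(q+\ell\sqrt x)]$, the right side would be smaller than $x/3+x/6$. This
proves (\ref{key}).

It remains to add up the length scales. Since
$|\alpha-p_k/q_k|\leq1/(q_kq_{k+1})$, we may apply (\ref{key}) with $q=q_k$ for
all $\ell\leq\Lambda_k$. The integral of $x_k/(q_k+\ell\sqrt{x_k})$ over
$[0,\Lambda_k]$ is the $k$th term of $\Phi(L)$. The interval $[0,q_k/2]$
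contributes at most $x_k/2$ to it, and $[q_k/2,q_k]$ at least $x_k/4$. So
$[q_k/2,\Lambda_k]$ contributes at least one third. No $\ell$ lies in more than
three of these intervals, because $\Lambda_k\leq q_{k+1}$ and $q_{k+3}>2q_{k+1}$.
Hence $\int_0^L\Xi\geq\Phi(L)/(9\cdot129)$, and (\ref{SXi}) gives (\ref{lower}).

Let us turn to the upper bound, with $\alpha$ irrational from here until
(\ref{upper}) is proved. We will build the state from small projections, one for
each convergent. Their contributions will be added in the seminorm
$N(X)=\|\chi X(1-\chi)\|_1$, which we estimate first. The method is that of
Peller's trace class criterion for Hankel operators \cite{Peller}.

Suppose that $X$ is covariant and $X(r)=0$ for $\max_j|r_j|\geq\ell$, with $\ell$
a positive integer. Then $\chi X(1-\chi)=\chi_IX\chi_O$, where $I$ and $O$ are
inner and outer boundary layers with $|I|\leq\min\{L^2,4L\ell\}$ and
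$|O|\leq4\ell(L+\ell)$. Write $X=(\Theta|X|^{1/2})|X|^{1/2}$ with the polar
decomposition. Since covariant operators have constant diagonal, the
Cauchy-Schwarz inequality gives
\be\label{range}
N(X)\leq\sqrt{|I||O|}\;\tau|X|\leq5L\ell\;\tau|X| .
\ee

Let $\sigma_t$ be conjugation by $e^{2\pi it\cdot y}$. It multiplies $X(r)$ by
$e^{2\pi it\cdot r}$ and preserves $\tau|X|$. Put
$\partial_jX=\partial_{t_j}\sigma_tX|_{t=0}$. Fix the probability density
$J(s)\propto\sin^4(\pi s/2)/s^4$. It is even, has a finite second moment, and its
Fourier transform vanishes outside $(-1,1)$. The smoothed operator
$X_\ell=\int\sigma_{t/\ell}(X)J(t_1)J(t_2)\,dt$ therefore has the range required
in (\ref{range}), and $X_1$ is diagonal. Consider a covariant projection $Q$ with
\be\label{reg}
\tau(Q)=bD,\qquad \tau|\partial_j^{\,i}Q|\leq C\,DR^{\,i}\quad(i,j\in\{1,2\}),
\ee
for some $b\geq1$ and $D,R>0$. Taylor's formula, applied in one direction at a
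time, yields
\be\label{jack}
\tau|Q-Q_\ell|\leq CD\min\{b,\;R/\ell,\;R^2/\ell^2\}.
\ee
We apply (\ref{range}) to the differences $Q_{2\ell}-Q_\ell$ and sum over the
powers of two. The sum converges to $Q$ after multiplication by the finite rank
operator $\chi$. For $\ell$ a power of two this gives
\be\label{NQ}
N(Q)\leq CL\,DR\,\ln(1+b),\qquad N(Q_\ell)\leq CL\,DR\,\ln(2+b\ell/R).
\ee

To construct such projections, take the Fourier transform in $y_2$. Then $V$
becomes multiplication by $e^{2\pi i\vartheta}$, where
$\vartheta=\theta+\alpha y_1$ mod $1$ and $\theta\in[0,1)$ is the conserved
momentum. We call $\vartheta$ the \emph{phase} of the site $y_1$. The trace per
site is the $\theta$-average of a diagonal matrix element, and
$\partial_2=\partial_\theta$. Let $m$ be an integer and $0<D<1$ with
$m\alpha\equiv D$ mod $1$. Choose an arc of phases
$(\vartheta_0,\vartheta_0+MD)$ of length $MD<1$, with coordinate
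$s=(\vartheta-\vartheta_0)/D\in(0,M)$. A step $y_1\to y_1+m$ raises $s$ by one.
The sites with phase in the arc thus split into finite chains, each labelled by
the points of some $t+\Z$ in $(0,M)$.

Let $W$ be a $b$-dimensional space of $C^2$ functions on the line, vanishing
outside $(0,M)$. Suppose that the sampling map $F_t:W\to\ell^2(\Z)$,
$(F_tf)_n=f(t+n)$, is injective for all $t$. The projection onto its range is
$K_t=F_t(F_t^\dagger F_t)^{-1}F_t^\dagger$. Define $Q$ to act as $K_t$ on each
chain, and as zero on all other sites. It is a finite sum of $C^2$ functions of
$V$ times powers of $U^m$, and so a covariant projection. Its derivatives act on
the same chains. With $\hat s$ the multiplication by $s$, and ${\rm ad}_{\hat s}$
the commutator with it, we get $\tau(Q)=bD$ and
\be\label{chain}
\tau|\partial_1^{\,i}Q|=D\,(2\pi|m|)^i\int_0^1\|{\rm ad}_{\hat s}^{\,i}K_t\|_1\,dt,
\qquad
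\tau|\partial_2^{\,i}Q|=D^{1-i}\int_0^1\|\partial_t^{\,i}K_t\|_1\,dt .
\ee
For $b=1$ and $M<2$ this is Rieffel's projection \cite{Rieffel}. For larger $b$
we want $Q$ to resemble $b$ filled Landau levels, while still being supported in
a short arc.

Put $v=2s/M-1$. For $i=0,\dots,3$ let $W_i$ consist of the functions
$(1-v^2)^{b+3-i}$ times a polynomial in $v$ of degree less than $b+i$, extended
by zero outside $[-1,1]$. Differentiation maps $W_i$ into $W_{i+1}$. We take
$W=W_0$, with the norm of $L^2(ds)$. The space $W_i$ is spanned by the associated
Legendre functions of order $\mu_i=2(b+3-i)$ and degrees below $n_i=3b+6-i$. These
are orthogonal eigenfunctions of the Legendre operator, so that for $f\in W_i$
\be\label{leg}
\int(1-v^2)|\partial_vf|^2\,dv+\mu_i^2\int\frac{|f|^2}{1-v^2}\,dv
\leq n_i^2\int|f|^2\,dv .
\ee
For $i\leq2$, use the first term of (\ref{leg}) for $f$ and the second for
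$\partial_vf\in W_{i+1}$. The Cauchy-Schwarz inequality gives
$\|\partial_vf\|^2\leq n_i\|f\|\cdot(n_{i+1}/\mu_{i+1})\|\partial_vf\|$. As
$n_i\leq9b$ and $n_{i+1}/\mu_{i+1}\leq3$, it follows that
$\|\partial_sf\|\leq54(b/M)\|f\|$. If $M\geq216\,b$, we therefore have, for
$f\in W_i$ and $i\leq2$,
\be
\Big|\sum_n|f(t+n)|^2-\|f\|^2\Big|\leq\int\big|\partial_s|f|^2\big|\,ds
\leq2\|f\|\,\|\partial_sf\|\leq\tfrac12\|f\|^2 .
\ee
Thus $\frac12\leq F_t^\dagger F_t\leq\frac32$ and
$\|\partial_t^iF_t\|\leq C(b/M)^i$ for $i=1,2$. Differentiating the formula for
$K_t$ gives $\|\partial_t^iK_t\|\leq C(b/M)^i$. Clearly also
$\|{\rm ad}_{\hat s}^{\,i}K_t\|\leq M^i$.

These operator norms bound the trace norms, because the ranks do not grow with
$b$. Multiplication by $s$ maps $W$ into a space containing $W$ with codimension
one. So ${\rm ad}_{\hat s}K_t$ has rank at most $2$, and the double commutator
has rank at most $4$. Both $W$ and $\partial_sW$ lie in the
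$(b+2)$-dimensional space of $(1-v^2)^{b+2}$ times polynomials of degree less
than $b+2$. Hence
\be
\partial_tK_t=(1-K_t)(\partial_tF_t)(F_t^\dagger F_t)^{-1}F_t^\dagger+{\rm h.c.}
\ee
has rank at most $4$, and its derivative, a limit of difference quotients, has
rank at most $8$.

Suppose now that $z=b|m|D\leq3/2$, and choose $M=300\sqrt{b/(|m|D)}$. Then
$M\geq216\,b$, and the arc has length $MD\leq400/|m|$. By (\ref{chain}), the
conditions (\ref{reg}) hold with $R=\sqrt{b|m|/D}$, so that $DR=\sqrt z$. Provided
$|m|>400$, we have obtained, on any arc of length $400/|m|$, a projection of
density $bD$ with
\be\label{block}
N(Q)\leq CL\sqrt z\,\ln(1+b),\qquad
N(Q_\ell)\leq CL\sqrt z\,\ln(2L/|m|),\qquad
\tau|Q-Q_\ell|\leq C\sqrt z/L .
\ee
In the last two bounds $L\geq|m|$, and $\ell$ is the power of two in $(L/2,L]$.

We will also need a cruder estimate. If $E$ projects onto the phases in an arc of
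length $\lambda$, then
\be\label{arc}
\|\chi E\|_1\leq CL\,(1+\lambda L).
\ee
Indeed, $E$ is a Fourier multiplier on each of the $L$ columns that meet the
square. Cut the arc into at most $1+\lambda L$ pieces of length at most $1/L$. Up
to phases, each piece gives the kernel $e^{2\pi i\theta y_2}$ with
$0\leq\theta\leq1/L$ and $1\leq y_2\leq L$. Its power series is a sum of rank one
operators whose norms add up to at most $e^{2\pi}$.

The density is distributed among these projections by a signed version of
Ostrowski's expansion \cite{CF}. Let $a_k$ be the partial quotients of $\alpha$
and $D_k=q_k\alpha-p_k$. Recall that $q_k$ and $D_k$ both obey the recursion
$q_{k+1}=a_{k+1}q_k+q_{k-1}$, that $|D_k|<1/q_{k+1}$, and that
$q_{k+1}D_k-q_kD_{k+1}=(-1)^k$. Let $j_k$ be an integer nearest to $q_k\rho$ and
set
\be
\rho_k=(-1)^k\,(j_{k+1}D_k-j_kD_{k+1})\in\Z+\alpha\Z .
\ee
Then $|\rho-\rho_k|\leq1/q_{k+1}$, and the recursions give
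\be\label{digits}
|\rho_k-\rho_{k-1}|=b_k|D_k|,\qquad
b_k=|j_{k+1}-a_{k+1}j_k-j_{k-1}|\leq x_{k+1}+a_{k+1}x_k+x_{k-1}.
\ee
In particular, $z_k=b_kq_k|D_k|\leq b_k/a_{k+1}\leq x_k+1/a_{k+1}\leq3/2$.
Moreover,
\be\label{cost}
\sqrt{z_k}\,\ln(1+b_k)\leq C\,(\varphi_k+x_{k-1}+x_{k+1}),\qquad
x_k\ln2\leq\varphi_k .
\ee
The second inequality follows from the concavity of the logarithm. For the first,
let $b_k\geq1$, and note that one of the three terms on the right of
(\ref{digits}) is at least $b_k/3$. If it is the middle one, then $z_k\leq3x_k$
and $b_k\leq3x_kq_{k+1}/q_k$, which gives the bound $C\varphi_k$. Otherwise
$b_k=1$, the left side is at most $\ln2$, and $x_{k-1}+x_{k+1}\geq1/3$.

We can now assemble the state. Let $\gamma=\min\{\rho,1-\rho\}/4$ and fix $k_0$
with $1600/q_{k_0+1}\leq\gamma$. Let $P^{(0)}$ be the chain projection with
$D=\rho_{k_0}$ and $M=1+\gamma$, where $W$ is spanned by one smooth function which
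is positive exactly on $(0,M)$. It has density $\rho_{k_0}$ and satisfies
(\ref{reg}) for some $R$, so $N(P^{(0)})\leq C'L$. It vanishes outside its arc.
It is the identity on the phases with $\gamma<s<1$, where the chains are single
sites. This gives an empty and a filled arc, each of length at least $2\gamma$.

For $k>k_0$ let $Q^{(k)}$ be the projection of (\ref{block}) with $D=|D_k|$,
$m=\pm q_k$ and $b=b_k$, or zero if $b_k=0$. Let $\epsilon_k$ be the sign of
$\rho_k-\rho_{k-1}$. We lay the supporting arcs end to end in the order of $k$,
inside the empty arc if $\epsilon_k=+1$ and inside the filled arc if
$\epsilon_k=-1$. They fit, since $\sum_{k\geq n}400/q_k\leq1600/q_n$. The
supports are disjoint, and therefore
\be
P=P^{(0)}+\sum_{k>k_0}\epsilon_k\,Q^{(k)}
\ee
is a covariant projection of density $\rho$.

To bound its entropy, write $S(L)=\sum_j\tilde h(s_j)$. Here $s_j$ are the
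singular values of $X=\chi P(1-\chi)$, and $\tilde h(s)=h(\lambda)$ for
$s^2=\lambda(1-\lambda)$. We extend $\tilde h$ by $\ln2$ for $s>1/2$, so that it
is nondecreasing. From $\tilde h(s)\leq Cs^2\ln(1/s)$ for $s\leq1/2$ we get
$\tilde h(s)\leq Cs$. Distinguishing $s\geq\eta^2/4$ from $s<\eta^2/4$, we also
get $\tilde h(s)\leq C[s^2\ln(2/\eta)+\eta s]$ for all $0<\eta\leq1$. The latter
is a form of the adjustable quadratic bound of \cite{Wolf,FHM}. For any splitting
$X=X'+X''$, Ky Fan's inequality $s_{2j-1}(X)\leq s_j(X')+s_j(X'')$ and
$\tilde h(s+s')\leq\tilde h(2s)+\tilde h(2s')$ now yield
\be\label{split}
S(L)\leq C\Big[\|X'\|_1+\|X''\|_2^2\,\ln(2/\eta)+\eta\,\|X''\|_1\Big].
\ee

Let $q_n\leq L<q_{n+1}$ with $n>k_0$; smaller $L$ are absorbed in $C'$. With
$\ell$ the power of two in $(L/2,L]$, choose
\be
X''=\epsilon_n\,\chi\big(Q^{(n)}-Q^{(n)}_\ell\big)(1-\chi),\qquad \eta=q_n/L .
\ee
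The terms of $P$ with $k<n$ contribute at most $C'L+CL\Phi(L)$ to $\|X'\|_1$. This
follows from (\ref{block}) and (\ref{cost}), because
$\sum_{k<n}\varphi_k\leq\Phi(L)$. The terms with $k>n$ sum to a contraction
supported in two arcs of length at most $1600/L$, and contribute at most $CL$ by
(\ref{arc}). The remaining part is $N(Q^{(n)}_\ell)\leq CL\sqrt{z_n}\ln(2L/q_n)$.

For $X''$ we use $\|Q^{(n)}-Q^{(n)}_\ell\|\leq1$ and the last bound in
(\ref{block}), which give $\|X''\|_2^2\leq CL\sqrt{z_n}$. Since $\sigma_t\chi=\chi$,
(\ref{arc}) gives $\|X''\|_1\leq2\|\chi Q^{(n)}\|_1\leq CL^2/q_n$. Inserting all
this into (\ref{split}), we find
\be
S(L)\leq C'L+CL\,\Phi(L)+CL\sqrt{z_n}\,\ln(2L/q_n).
\ee
In the last term, $\sqrt{z_n}\leq\sqrt{x_n}+a_{n+1}^{-1/2}$. The second summand
contributes only $O(L)$, since $L/q_n\leq a_{n+1}+1$. For the first we use
$L/q_n\leq(\Lambda_n/q_n)^2$ and
$\sqrt{x_n}\ln(\Lambda_n/q_n)\leq\sqrt{x_n}\ln(1+\sqrt{x_n}\Lambda_n/q_n)+1/e$,
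which brings in the $n$th term of $\Phi(L)$. This completes the proof of
(\ref{upper}). As $\Phi(L)$ increases to $\sum_k\varphi_k$, the criterion
(\ref{criterion}) follows as well.

What do these bounds say in concrete cases? At zero flux there is a single
convergent. With $x=\min\{\rho,1-\rho\}$, (\ref{lower}) becomes
$S(L)\geq L\sqrt x\ln(1+\sqrt xL)/1200$ for every Fermi sea. This is the planar
lower bound of \cite{Wolf,FZ}, with constants that depend only on the density. At
flux $p/q$ the logarithm is present in the same way whenever $q\rho\notin\Z$.

At irrational flux, (\ref{cost}) shows that an area law requires
$\sum_kx_k<\infty$. If $0<\rho<1$ is rational with denominator $m$, then
$x_k+x_{k+1}\geq1/m$, because $q_k$ and $q_{k+1}$ are coprime. For almost every
$\rho$ the sequence $q_k\rho$ is equidistributed mod $1$, by Weyl's theorem on
sequences of distinct integers \cite{KN}, and the mean of the $x_k$ tends to
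$1/4$. Hence \emph{at every irrational flux, $S(L)/L\to\infty$ for every rational
density in $(0,1)$ and for almost every density.} This applies to the ground
states of the Azbel-Hofstadter model, in which every density occurs because the
integrated density of states is continuous \cite{DS}.

At all these densities $S(L)\geq cL\ln L$ for large $L$ and some $c>0$, provided
that $\ln q_n=O(n)$. This covers all $\alpha$ with bounded partial quotients. It
also covers almost every $\alpha$, for which $n^{-1}\ln q_n\to\pi^2/(12\ln2)$ by
L\'evy's theorem \cite{CF}. The constant is then universal. For almost every
density and every state of that density,
\be\label{typ}
\liminf_{L\to\infty}\frac{S(L)}{L\ln L}\geq10^{-4}\quad\text{for almost every }\alpha,
\qquad
\limsup_{L\to\infty}\frac{S(L)}{L\ln L}\geq10^{-4}\quad\text{for every irrational }\alpha .
\ee
The first bound follows from $\Phi(L)\geq\ln2\sum_{k<n}x_k$ for $L\geq q_n$, which
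gives the constant $3(\ln2)^2/(1200\pi^2)$.

For the second, concavity gives $\varphi_k\geq\frac12x_k\ln(q_{k+1}/q_k)$. So
$2\Phi(q_n)/\ln q_n$ dominates a weighted mean of $x_0,\dots,x_{n-1}$, in which
each fixed weight tends to zero. As functions of $\rho$, these means are bounded
and converge weakly to $1/4$ by the Riemann-Lebesgue lemma. By Fatou's lemma their
upper limit cannot be below $1/4$ on a set of positive measure, and we obtain the
constant $1/9600$. The order $L\ln L$ in (\ref{typ}) cannot be raised, in view of
(\ref{upper}) and the elementary bound $\Phi(L)\leq C\ln(2L)$.

We can also compare the area law with gap labelling. If $\rho\equiv m\alpha$ mod
$1$, then $x_k\leq|m|/q_{k+1}$ and $\varphi_k\leq|m|/\sqrt{q_kq_{k+1}}$, so
(\ref{criterion}) holds. Conversely, suppose that the $a_k$ are bounded and that
(\ref{criterion}) holds. Then $x_k\to0$, so (\ref{digits}) gives $b_k=0$ for large
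$k$, and $\rho=\rho_k\in\Z+\alpha\Z$.

If the $a_k$ are unbounded, choose an infinite set of large, non-consecutive
indices $k$ on which $\sum a_{k+1}^{-1/2}<\infty$. For any subset of it, add the
projections (\ref{block}) with $b=1$ and $D=|D_k|$ on disjoint arcs. The sum has
$S(L)\leq CN(P)=O(L)$. Different subsets give different densities, since
$|D_{k+2}|<|D_k|/2$. Thus, \emph{for irrational $\alpha$, the densities admitting
an area law are exactly the gap labels if and only if $\alpha$ has bounded partial
quotients.} Otherwise they form an uncountable set of measure zero.

Let us now pass to $\Z^d$ with $d\geq3$ and flux $\alpha$ through the plaquettes of
the $(1,2)$-planes only. For a cube, (\ref{SXi}) holds with the prefactor
$c_dL^{d-1}$ and with $\Xi$ summed over $\Z^d$. A Fourier transform in the other
directions gives planar states $P_\kappa$ with densities $\rho(\kappa)$. If
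$\rho(\kappa)$ is constant almost everywhere, then by Parseval's identity $\Xi$
dominates the average of the planar functions $\Xi$. So (\ref{key}) persists, and
$S\geq cL^{d-1}\Phi(L)$.

Otherwise $\rho(\kappa)$ has a Fourier coefficient $\hat\rho(n)\neq0$ with
$n\neq0$. For $t=n/(|n|\ell)$, the inequality
$|\rho(\kappa)-\rho(\kappa+t)|\leq\tau[(P_\kappa-P_{\kappa+t})^2]$ gives
\be
|\hat\rho(n)|\,\big|e^{2\pi i|n|/\ell}-1\big|
\leq2\sum_r|P(r)|^2\big[1-\cos(2\pi t\cdot r)\big]\leq4\pi^2\,\Xi(\ell).
\ee
Hence $\Xi(\ell)\geq c/\ell$ for large $\ell$, and $S\geq cL^{d-1}\ln L$ for large
$L$. In both cases $S\geq cL^{d-1}\Phi(L)$ for large $L$, where $c>0$ may now
depend on the state. A stack of the planar states constructed above has $L^{d-2}$
times their entropy. So (\ref{criterion}) decides the area law in every dimension
$d\geq2$.

In conclusion, flux and density alone determine the least entanglement of free
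lattice Fermions. At irrational flux it is $L\,\Phi(L)$ in the plane, up to
constant factors and an area term. The mechanism needs no Fermi surface: at each
length scale the state is close to one with $q_k$ magnetic bands, and it must pay
in entanglement for the failure of $q_k\rho$ to be an integer. Two questions
remain open here. The states attaining (\ref{upper}) are not claimed to be ground
states of short range Hamiltonians, and we have not proved a matching upper bound
for the Azbel-Hofstadter model itself. We have also not treated fields of general
direction in $d\geq3$.

Two extensions of (\ref{lower}) need no new argument. The binary R\'enyi entropy of
any order is at least $-\ln\max\{\lambda,1-\lambda\}\geq\lambda(1-\lambda)$, so
the bound holds for all R\'enyi entropies, with $3300$ in place of $1200$. It also
holds unchanged with any finite number of orbitals per cell, and thus for instance
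on the honeycomb lattice. In that case $P(r)$ is a matrix, $|P(r)|$ is its
Hilbert-Schmidt norm, and $\rho=\tr P(0)$ is the number of particles per cell.

\end{document}
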